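\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\s}{\mathsf{Sp}}
\newcommand{\U}{\mathrm{U}}
\renewcommand{\O}{\mathrm{O}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Poly}{Poly}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
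\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Comparing the Weiss towers of arbitrary functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that restriction along realification carries the orthogonal Taylor tower of every functor to the unitary Taylor tower of its restriction, and that restriction along complexification preserves Taylor towers after doubling degrees. Earlier comparisons of these towers required the functor to be weakly polynomial. More generally, we compute the Taylor tower and the derivatives of $F\circ\varphi$ for every functor $F$ and every continuous functor $\varphi$ between categories of real, complex or quaternionic inner product spaces. We then use the nilpotence theorem to decide exactly when restriction detects equivalences of Taylor towers.
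\end{abstract}

\maketitle

%-----------------------------------------------------------------------
\section{Introduction}
%-----------------------------------------------------------------------

Weiss calculus approximates a functor $F$ from inner product spaces to based spaces by a Taylor tower of polynomial functors $T_nF$, whose layers are governed by spectra $\partial_nF$ called the derivatives. There is an orthogonal calculus over $\R$, due to Weiss \cite{We95,We98} and given model categorical foundations by Barnes and Oman \cite{BO13}, a unitary calculus over $\C$ \cite{Ta22}, and a quaternionic calculus over $\HH$ \cite{CT24}. Precomposition with realification $r$ turns an orthogonal functor $F$ into a unitary functor $r^*F$, and precomposition with complexification $c$ turns a unitary functor $E$ into an orthogonal functor $c^*E$.

Taggart proved in \cite[Theorem 5.5]{Ta21} that $r^*$ preserves the Taylor tower of $F$ under two hypotheses. The functor must be \emph{reduced}, meaning that $T_0F$ is trivial, and \emph{weakly polynomial}, meaning that for each $n$ there is a constant $b_n$ such that $F(V)\to T_nF(V)$ is $((n+1)\dim_\R V-b_n)$-connected. The even stages of the tower of $c^*E$ are identified under the same hypotheses in \cite[Proposition 5.4]{Ta21}. Boyde and Taggart \cite{BT26} have recently extended the comparison for $r^*$ to functors such as $V\mapsto \mathrm{BO}(V)$, which are not reduced, but they still assume that the functor is weakly polynomial. This assumption is a strong form of convergence. It has to be verified separately for each functor, and it already fails for $V\mapsto\Omega^\infty(KU\wedge S^V)$. Our first result removes both hypotheses.

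\begin{thm}\label{thm: intro r and c}
For every orthogonal functor $F$, every unitary functor $E$ and every $n\geq 0$ there are natural equivalences
\[
T_n(r^*F)\simeq r^*T_nF,\qquad T_{2n+1}(c^*E)\simeq T_{2n}(c^*E)\simeq c^*T_nE,
\]
compatible with the maps in the towers. For $n\geq1$ the derivatives are
\[
\partial_n(r^*F)\simeq \U(n)_+\wedge_{h\O(n)}\partial_nF,\qquad
\partial_{2n}(c^*E)\simeq \O(2n)_+\wedge_{h\U(n)}\partial_nE,\qquad \partial_{2n-1}(c^*E)\simeq 0.
\]
\end{thm}

In fact the same question can be answered for every change of indexing category. Let $\K,\LL\in\{\R,\C,\HH\}$, and let $\J^\K$ and $\J^\LL$ be the corresponding categories of inner product spaces. We call a functor $\J^\K\to\J^\LL$ \emph{affine of slope $m$} if it has the form
\[
V\longmapsto A\oplus (V\otimes_\K M)
\]
for an object $A$ of $\J^\LL$ and a $(\K,\LL)$-bimodule $M$ with $\dim_\K M=m$. Realification has slope one and complexification has slope two. We call $\varphi$ \emph{eventually affine} if there is a natural transformation $\varphi\to\psi$ to an affine functor which is an isomorphism in all large dimensions. The following combines Theorem \ref{thm: affine}, Corollary \ref{cor: derivatives} and Theorem \ref{thm: continuous}, and contains Theorem \ref{thm: intro r and c}.

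\begin{thm}\label{thm: intro general}
Let $\varphi\colon\J^\K\to\J^\LL$ be any continuous functor, and let $F$ be any functor from $\J^\LL$ to based spaces.
\begin{enumerate}
\item If $\varphi$ is eventually affine and $\psi(V)=A\oplus (V\otimes_\K M)$ has slope $m\geq1$, then for all $k\geq0$
\[
T_k(\varphi^*F)\simeq\psi^*T_{\lfloor k/m\rfloor}F .
\]
The derivative $\partial_{mn}(\varphi^*F)$ is induced from $S^{nA}\wedge\partial_nF$, and the other derivatives vanish.
\item In every other case the Taylor tower of $\varphi^*F$ is constant.
\end{enumerate}
\end{thm}

Carr and Taggart state the comparison for the forgetful functor $\J^\HH\to\J^\C$, with no hypothesis on $F$, in the introduction to \cite{CT24}. That is one of the cases of slope one, and we claim no priority for it.

For an affine functor there are two things to prove. The first is that restriction respects the maps inverted by polynomial approximation. Taggart, following the comparison of Barnes and Eldred \cite{BE16} with Goodwillie calculus, applies a connectivity estimate to the map $F\to T_nF$. In Section \ref{section: input} we apply it instead to the maps which generate the localisation, where it always holds. The second is that restriction preserves polynomial functors. The proof in \cite{Ta21} deloops the layers of the tower, and this is where $F$ has to be reduced. In Section \ref{section: polynomial} we pass to the left adjoint of restriction. The question then concerns maps between finite functors which do not depend on $F$, and it can be settled after stabilisation.

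Section \ref{section: towers} assembles the comparison of towers. There we also extend it to unbased and spectrum-valued functors, and obtain Quillen adjunctions between the polynomial and homogeneous model structures. Arbitrary continuous functors are treated in Section \ref{section: continuous}.

In Section \ref{section: detection} we ask whether restriction loses information. The only obstruction turns out to be the parity of real dimensions. The following is Theorem \ref{thm: detection} together with Corollary \ref{cor: descent}.

\begin{thm}\label{thm: intro detection}
Let $\varphi(V)=A\oplus(V\otimes_\K M)$ be affine of slope $m\geq1$, and let $n\geq1$.
\begin{enumerate}
\item If $\LL\neq\R$ or $\dim_\LL M$ is odd, then $T_nf$ is an equivalence if and only if $T_{mn}(\varphi^*f)$ is, for every map $f$. Moreover $\varphi^*$ is monadic and comonadic as a functor from $n$-polynomial functors to $mn$-polynomial functors.
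\item If $\LL=\R$ and $\dim_\R M$ is even, then $\varphi^*$ annihilates a non-trivial $n$-homogeneous functor.
\end{enumerate}
\end{thm}

Part (1) rests on an identity theorem, Theorem \ref{thm: identity}: a map of polynomial functors is an equivalence as soon as it is one along an infinite arithmetic progression of dimensions, whose step must be odd in the real case.

\subsection*{Notation and Conventions}
Inner product spaces are finite-dimensional right modules unless we say otherwise. We write $\dim V$ for the dimension over the scalars and $|V|$ for the real dimension. The $\infty$-categories of spaces, based spaces and spectra are $\Spc$, $\Spc_*$ and $\s$. Limits, colimits, fibres and Kan extensions are homotopy invariant, except in Corollary \ref{cor: Quillen}. We write $\Map$ for mapping spaces of unbased functors and $\map$ for mapping spectra. A map is $q$-connected if its fibres are $(q-1)$-connected, which is no condition when $q<0$.

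%-----------------------------------------------------------------------
\section{The calculi}\label{section: calculi}
%-----------------------------------------------------------------------

This section collects the known results that we use. Fix $\K$, and let $\J=\J^\K$ be a small model of the topological category of $\K$-inner product spaces and linear isometric embeddings. Put $\E^\K=\Fun(\J^\K,\Spc_*)$. This $\infty$-category is presented by the projective model structure on the input category $\E_0$ of \cite{Ta21}.

\subsection{Polynomial functors}
Regard $\K^n$ as a left module, and let $G_n=G_n^\K$ be its group of linear isometries, that is, $\O(n)$, $\U(n)$ or $\mathrm{Sp}(n)$. For $V\in\J$ the real inner product space $nV=V\otimes_\K\K^n$ has an action of $G_n$. Let $\gamma_n(V,W)$ be the vector bundle over $\J(V,W)$ with fibre $n(f(V)^\perp)$ over $f$. We write $S\gamma_n(V,W)$ for its sphere bundle, $\J_n(V,W)$ for its Thom space, and
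\[
\sigma_n^V\colon S\gamma_n(V,-)\longrightarrow\J(V,-)
\]
for the projection. Thus $\J_n(V,-)$, as a functor on $\J$, is the cofibre of $(\sigma_n^V)_+$, and $\J_n(0,W)=S^{nW}$.

A based or unbased functor $F$ is \emph{$n$-polynomial} if the canonical map
\[
\rho\colon F(V)\longrightarrow\tau_nF(V)=\holim_{0\neq U\subseteq\K^{n+1}}F(V\oplus U)
\]
is an equivalence for all $V$. Here the limit takes the topology of the poset into account. The functor $T_nF$ is the colimit of $F\to\tau_nF\to\tau_n^2F\to\cdots$, and $f$ is a \emph{$T_n$-equivalence} if $T_nf$ is an equivalence. For the next result see \cite[\S\S4--6]{We95}, \cite{We98} and \cite[\S6]{BO13} over $\R$, \cite{Ta22} over $\C$, and \cite{CT24} over $\HH$.

\begin{prop}\label{prop: foundations}
Let $n\geq0$.
\begin{enumerate}
\item The map $\rho\colon F(V)\to\tau_nF(V)$ is naturally equivalent to $\Map(\sigma_{n+1}^V,F)$.
\item The map $\eta\colon F\to T_nF$ exhibits $T_n$ as a left adjoint to the inclusion of the full subcategory $\Poly_n^\K\subseteq\E^\K$ of $n$-polynomial functors. The functor $T_n$ preserves finite limits.
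\item Every $n$-polynomial functor is $(n+1)$-polynomial.
\end{enumerate}
\end{prop}

A class of maps is \emph{strongly saturated} if it has the two-out-of-three property and is closed under cobase change and under colimits in the arrow category. By (1), (2) and \cite[Proposition 5.5.4.15]{HTT}, the $T_n$-equivalences form the smallest strongly saturated class containing the maps $(\sigma_{n+1}^V)_+$.

\subsection{Finite functors and agreement}
A functor $\J\to\Spc$ is \emph{finite} if it can be built from the empty functor by attaching finitely many cells $\J(U,-)\times D^q$. The next two lemmas go back to Weiss, see \cite[Proposition 1.2]{We95} and \cite{We98}. We include proofs which cover the three calculi at once.

\begin{lem}\label{lem: cells}
Let $d=|\K|$ and $V\in\J$.
\begin{enumerate}
\item For $j\geq0$ there is a cofibre sequence $\Sigma^{jd}\J_j(V\oplus\K,-)\to\J_j(V,-)\to\J_{j+1}(V,-)$.
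\item For $0\leq j\leq s$ the functor $S\gamma_j(V,-)$ is finite, and its cells $\J(U,-)\times D^q$ can be chosen to satisfy $s|U|-q\geq s|V|+1$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\gamma_{j+1}=\gamma_j\oplus\gamma_1$ and $S\gamma_1(V,W)=\J(V\oplus\K,W)$. The pullback of $\gamma_j(V,W)$ to the latter space is $\gamma_j(V\oplus\K,W)\oplus\R^{jd}$. The sphere bundle of a direct sum is the fibrewise join of the sphere bundles. Hence $S\gamma_j(V,-)\to S\gamma_{j+1}(V,-)$ is a cobase change of the projection
\[
S\bigl(\gamma_j(V\oplus\K,-)\oplus\R^{jd}\bigr)\longrightarrow\J(V\oplus\K,-),
\]
which is the pushout product of $\sigma_j^{V\oplus\K}$ with $S^{jd-1}\to D^{jd}$. After adding base points its cofibre is $\Sigma^{jd}\J_j(V\oplus\K,-)$. Part (1) is now the sequence of cofibres associated to $S\gamma_j(V,-)\to S\gamma_{j+1}(V,-)\to\J(V,-)$.

For (2), fix $s$ and call $s|U|-q$ the weight of a cell. We use induction on $j$, for all $V$ simultaneously, starting with $S\gamma_0=\emptyset$. Let $j<s$. The mapping cylinder of $\sigma_j^{V\oplus\K}$ is obtained from the source by attaching the cell $\J(V\oplus\K,-)\times D^0$ and a $(q+1)$-cell for each $q$-cell of the source. These cells have weight at least $s|V|+sd$. The pushout product lowers weights by $jd$. So $S\gamma_{j+1}(V,-)$ is obtained from $S\gamma_j(V,-)$ by attaching finitely many cells of weight at least $s|V|+(s-j)d\geq s|V|+1$.
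\end{proof}

A map $p$ in $\E^\K$ is an \emph{order $n$ agreement} if there is a constant $b$ such that $p_V$ is $((n+1)|V|-b)$-connected for all $V$ of large dimension. In particular, a map which is an equivalence in all large dimensions is an agreement of every order.

\begin{lem}\label{lem: agreement}
An order $n$ agreement is a $T_n$-equivalence.
\end{lem}
\begin{proof}
After enlarging $b$, the estimate on $p_V$ holds for all $V$. By induction over cells, $\Map(X,p)$ is $(w-b)$-connected whenever $X$ is built from finitely many cells with $(n+1)|U|-q\geq w$. Lemma \ref{lem: cells}(2) with $j=s=n+1$ therefore shows that $(\tau_np)_V$ is $((n+1)|V|-b+1)$-connected for all $V$. Now iterate and pass to the colimit.
\end{proof}

The $0$-polynomial functors are those which invert every morphism. Since $\J$ has an initial object, they are the constant functors. So $T_0F$ is constant with value $\colim_\J F$, which we denote by $F(\K^\infty)$.

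\begin{lem}\label{lem: infinity}
Let $X\colon\J\to\Spc$ be a functor.
\begin{enumerate}
\item If $W_0\to W_1\to\cdots$ is a sequence of unbounded dimension, then $\colim_sX(W_s)\to\colim_\J X$ is an equivalence.
\item If $X$ is finite, the connectivity of $X(W)\to\colim_\J X$ tends to infinity with $\dim W$.
\end{enumerate}
\end{lem}
\begin{proof}
The colimit of $\J(U,-)$ is contractible, and the connectivity of the Stiefel manifold $\J(U,W)$ tends to infinity with $\dim W$. So both statements hold for representable functors. The first is inherited by all colimits, and the second by finite colimits.
\end{proof}

\subsection{Homogeneous functors}
For $n\geq1$, a functor $F\in\E^\K$ is \emph{$n$-homogeneous} if it is $n$-polynomial and $T_{n-1}F$ is trivial. The layer $D_nF$, that is, the fibre of $T_nF\to T_{n-1}F$, is an example. The following classification is \cite[Theorem 7.3]{We95} and \cite[Proposition 8.3, Theorem 10.1]{BO13} over $\R$. It is proved in \cite{Ta22} over $\C$ and in \cite{CT24} over $\HH$.

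\begin{prop}\label{prop: classification}
For $n\geq1$, sending $\Theta$ to the functor $V\mapsto\Omega^\infty[(S^{nV}\wedge\Theta)_{hG_n}]$ is an equivalence from $\Fun(BG_n,\s)$ to the $\infty$-category of $n$-homogeneous functors.
\end{prop}

The \emph{derivative} $\partial_nF$ is the object of $\Fun(BG_n,\s)$ which corresponds to $D_nF$.

%-----------------------------------------------------------------------
\section{Comparing the input functors}\label{section: input}
%-----------------------------------------------------------------------

A functor $\varphi\colon\J^\K\to\J^\LL$ induces a restriction functor $\varphi^*\colon\E^\LL\to\E^\K$, which preserves all limits and colimits.

\subsection{Affine functors}
An inner product on an $\LL$-module is determined by its real part, which can be any real inner product for which unit scalars act by isometries. By a \emph{bimodule} we mean a finite-dimensional real inner product space $M$ with a left action of $\K$ and a commuting right action of $\LL$, both extending the action of $\R$, such that unit scalars on either side act by isometries. For $V\in\J^\K$, with inner product conjugate-linear in the first variable, we give $V\otimes_\K M$ the real inner product
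\[
(v\otimes x,v'\otimes x')=(x,\langle v,v'\rangle x').
\]
An orthonormal basis of $V$ identifies it with an orthogonal sum of copies of $M$.

\begin{definition}
Let $A\in\J^\LL$ and let $M$ be a bimodule. The associated \emph{affine functor} $\J^\K\to\J^\LL$ is $\varphi(V)=A\oplus(V\otimes_\K M)$. Its \emph{slope} is $m=\dim_\K M$ and its \emph{step} is $e=\dim_\LL M$.
\end{definition}

Thus $|\varphi(V)|=|A|+m|V|$ and $\dim\varphi(V)=\dim A+e\dim V$.

\begin{example}
If $\LL\subseteq\K$, restriction of scalars is affine with $M=\K$ and slope one. If $\K\subseteq\LL$, extension of scalars is affine with $M=\LL$ and slope $\dim_\K\LL$. In particular $(m,e)=(1,2)$ for $r$ and $(m,e)=(2,1)$ for $c$. The endofunctor $V\mapsto A\oplus V^{\oplus e}$ has slope and step $e$.
\end{example}

Let $\varphi$ be affine of slope $m\geq1$. The left $\K$-inner product space $M\otimes_\LL\LL^n$ has dimension $mn$, and $G_n^\LL$ acts faithfully on it by $\K$-linear isometries. A choice of orthonormal basis gives a closed embedding $\iota_n\colon G_n^\LL\to G_{mn}^\K$ and a $G_n^\LL$-equivariant isomorphism
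\begin{equation}\label{eq: spheres}
n\varphi(V)=nA\oplus\bigl(V\otimes_\K M\otimes_\LL\LL^n\bigr)\cong nA\oplus(mn)V,
\end{equation}
natural in $V$. For $r$ and $c$ the embeddings are the usual ones, $\O(n)\subseteq\U(n)$ and $\U(n)\subseteq\O(2n)$. We write $\Ind\Theta=(G_{mn}^\K)_+\wedge_{hG_n^\LL}\Theta$ for induction along $\iota_n$. Combining \eqref{eq: spheres} with the projection formula gives a natural equivalence
\begin{equation}\label{eq: induction}
\bigl(S^{n\varphi(V)}\wedge\Theta\bigr)_{hG_n^\LL}\simeq\bigl(S^{(mn)V}\wedge\Ind(S^{nA}\wedge\Theta)\bigr)_{hG_{mn}^\K}.
\end{equation}
For $r$ and $c$ this is the calculation of \cite[Lemmas 4.1 and 4.2]{Ta21}.

\subsection{Polynomial equivalences}
A lower bound on the growth of $\varphi$ is enough to control its effect on $T_n$-equivalences.

\begin{prop}\label{prop: equivalences}
Let $\varphi\colon\J^\K\to\J^\LL$ be a functor and let $n,k\geq0$. Suppose there is a constant $b$ with $(n+1)|\varphi(V)|\geq(k+1)|V|-b$ for all $V$. Then $\varphi^*$ sends $T_n$-equivalences to $T_k$-equivalences.
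\end{prop}
\begin{proof}
Since $\varphi^*$ preserves colimits, the maps which it sends to $T_k$-equivalences form a strongly saturated class. It suffices to show that this class contains $(\sigma_{n+1}^B)_+$ for each $B\in\J^\LL$. If $|\varphi(V)|<|B|$, then the value of $\sigma_{n+1}^B$ at $\varphi(V)$ is the identity of the empty space. Otherwise it is the projection of the sphere bundle of a vector bundle of rank $(n+1)(|\varphi(V)|-|B|)$. In both cases its connectivity is at least
\[
(n+1)(|\varphi(V)|-|B|)-1\geq(k+1)|V|-b-(n+1)|B|-1 .
\]
So $\varphi^*(\sigma_{n+1}^B)_+$ is an order $k$ agreement, and Lemma \ref{lem: agreement} applies.
\end{proof}

%-----------------------------------------------------------------------
\section{Comparing the polynomial functors}\label{section: polynomial}
%-----------------------------------------------------------------------

We now show that preservation of polynomial functors can be tested on finitely many spectrum-valued functors.

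\subsection{The sphere functors}
Call a functor $X\colon\J\to\s$ \emph{$k$-polynomial} if $\Omega^\infty\Sigma^qX$ is $k$-polynomial for all integers $q$. By Proposition \ref{prop: foundations}(1) this holds if and only if
\begin{equation}\label{eq: stable polynomial}
\map(\Sigma^\infty\J_{k+1}(V,-),X)\simeq0\quad\text{for all }V\in\J.
\end{equation}
Let $\Sph_i=\Sigma^\infty\J_i(0,-)$, so that $\Sph_i(W)=\Sigma^\infty S^{iW}$. The functor $\Sph_0$ is constant. For $i\geq1$, Proposition \ref{prop: classification} with $\Theta=\Sigma^q\Sigma^\infty_+G_i$ shows that $\Sph_i$ is $i$-polynomial. Hence $\Sph_i$ is $k$-polynomial whenever $k\geq i$. Taking $V=0$ in \eqref{eq: stable polynomial} gives
\begin{equation}\label{eq: orthogonal}
\map(\Sph_j,\Sph_i)\simeq0\quad\text{for }j>i.
\end{equation}

These functors are familiar in stable Weiss calculus. Barnes, K\k{e}dziorek and Taggart \cite{BKT25} use the cofibre sequences of Lemma \ref{lem: cells}(1) to show that they generate the spectrum-valued polynomial functors. Malin and Taggart \cite{MT24}, following a suggestion of Behrens, treat them as characters against which other functors can be tested. We need a version of this idea which produces a connectivity estimate.

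\begin{lem}\label{lem: stable connectivity}
Let $p\colon X\to Y$ be a map of finite functors $\J\to\Spc$, and let $C$ be the cofibre of $\Sigma^\infty_+p$. If $\map(C,\Sph_i)\simeq0$ for $0\leq i\leq n$, then there is a constant $b$ such that $C(W)$ is $((n+1)|W|-b)$-connective for all $W$.
\end{lem}
\begin{proof}
Let $\A$, $\A_{\leq n}$ and $\A_{>n}$ be the smallest full stable subcategories of $\Fun(\J,\s)$ containing the $\Sph_i$ with $i\geq0$, with $i\leq n$ and with $i>n$ respectively. By Lemma \ref{lem: cells}(1) and induction on $\dim V$, the functor $\Sigma^\infty\J_j(V,-)$ lies in $\A$ for all $j$ and $V$. The case $j=0$ shows that $\A$ contains the suspension spectra of all finite functors. Hence $C\in\A$.

Consider the class of objects $Z$ which fit into a cofibre sequence $Z'\to Z\to Z''$ with $Z'\in\A_{>n}$ and $Z''\in\A_{\leq n}$. It contains each $\Sph_i$ and is closed under shifts. By \eqref{eq: orthogonal}, all mapping spectra from $\A_{>n}$ to $\A_{\leq n}$ vanish. So any map between two objects of the class extends to a map of the corresponding cofibre sequences, and the class is closed under cofibres. It therefore contains $\A$.

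Choose such a sequence $C'\to C\to C''$. The hypothesis implies that $C\to C''$ is null, so $C$ is a retract of $C'$. The required estimate holds for $\Sph_j$ with $j>n$. It is inherited by shifts, cofibres and retracts after a change of the constant $b$. Hence it holds for $C'$ and for $C$.
\end{proof}

\subsection{A criterion for preserving polynomial functors}

\begin{thm}\label{thm: criterion}
Let $\varphi\colon\J^\K\to\J^\LL$ be a functor and let $n,k\geq0$. Then $\varphi^*$ sends $\Poly_n^\LL$ into $\Poly_k^\K$ if and only if $\varphi^*\Sph_i$ is $k$-polynomial for $0\leq i\leq n$.
\end{thm}
\begin{proof}
The condition is necessary, because $\Omega^\infty\Sigma^q\Sph_i$ is $n$-polynomial for $i\leq n$. Assume that it holds. Let $\varphi_!\colon\Fun(\J^\K,\Spc)\to\Fun(\J^\LL,\Spc)$ be left Kan extension along $\varphi$. It preserves colimits and sends $\J^\K(U,-)$ to $\J^\LL(\varphi(U),-)$, so it preserves finite functors. Fix $V\in\J^\K$ and consider
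\[
p=\varphi_!\sigma_{k+1}^V\colon X=\varphi_!S\gamma_{k+1}(V,-)\longrightarrow Y=\J^\LL(\varphi(V),-).
\]
By Lemma \ref{lem: cells}(2), this is a map of finite functors. We claim that $p_+$ is an order $n$ agreement.

Let $C$ be the cofibre of $\Sigma^\infty_+p$. For $i\leq n$, adjunction and \eqref{eq: stable polynomial} give
\[
\map(C,\Sph_i)\simeq\map(\Sigma^\infty\J^\K_{k+1}(V,-),\varphi^*\Sph_i)\simeq0 .
\]
By Lemma \ref{lem: stable connectivity} there is a constant $b$ such that the relative integral homology of $p_W$ vanishes in degrees below $(n+1)|W|-b$.

Left Kan extension does not change the colimit of a functor. So $\colim X\simeq\colim S\gamma_{k+1}(V,-)$. This space is contractible by Lemma \ref{lem: infinity}(1), because the connectivities of the base and the fibre of $S\gamma_{k+1}(V,\K^s)$ tend to infinity with $s$. The colimit of $Y$ is also contractible. By Lemma \ref{lem: infinity}(2), the spaces $X(W)$ and $Y(W)$ are simply connected when $\dim W$ is large. For such $W$ the relative Hurewicz theorem shows that $p_W$ is $((n+1)|W|-b-1)$-connected. This proves the claim.

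By Lemma \ref{lem: agreement}, $p_+$ is a $T_n$-equivalence. Hence for every $F\in\Poly_n^\LL$ the map $\Map(p,F)$ is an equivalence. By adjunction, so is $\Map(\sigma_{k+1}^V,\varphi^*F)$. As $V$ was arbitrary, $\varphi^*F$ is $k$-polynomial.
\end{proof}

\begin{cor}\label{cor: polynomial}
If $\varphi$ is affine of slope $m\geq1$ and $F\in\E^\LL$ is $n$-polynomial, then $\varphi^*F$ is $mn$-polynomial.
\end{cor}
\begin{proof}
By \eqref{eq: spheres} we have $\varphi^*\Sph_i\simeq S^{iA}\wedge\Sph_{mi}$, and this is $mn$-polynomial for $i\leq n$.
\end{proof}

%-----------------------------------------------------------------------
\section{Comparing the Taylor towers}\label{section: towers}
%-----------------------------------------------------------------------

Throughout this section $\varphi(V)=A\oplus(V\otimes_\K M)$ is affine of slope $m\geq1$.

\subsection{Towers and derivatives}

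\begin{thm}\label{thm: affine}
Let $F\in\E^\LL$, let $k\geq0$, and put $n=\lfloor k/m\rfloor$. Then both maps in
\begin{equation}\label{eq: zigzag}
T_k(\varphi^*F)\xrightarrow{\ T_k(\varphi^*\eta)\ }T_k(\varphi^*T_nF)\xleftarrow{\ \eta\ }\varphi^*T_nF
\end{equation}
are equivalences. They identify the Taylor tower of $\varphi^*F$ with $\{\varphi^*T_{\lfloor k/m\rfloor}F\}_{k\geq0}$, as towers under $\varphi^*F$ and naturally in $F$.
\end{thm}
\begin{proof}
Since $k+1\leq m(n+1)$, we have $(n+1)|\varphi(V)|\geq(k+1)|V|$ for all $V$. The map $\eta\colon F\to T_nF$ is a $T_n$-equivalence, so the first map is an equivalence by Proposition \ref{prop: equivalences}. Since $mn\leq k$, the functor $\varphi^*T_nF$ is $k$-polynomial by Corollary \ref{cor: polynomial}. So the second map is an equivalence. As $k$ varies, both are natural maps of towers under $\varphi^*F$.
\end{proof}

\begin{cor}\label{cor: derivatives}
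Let $F\in\E^\LL$. If $m$ does not divide $k$, then $T_k(\varphi^*F)\to T_{k-1}(\varphi^*F)$ is an equivalence and $\partial_k(\varphi^*F)\simeq0$. For $n\geq1$ there are natural equivalences
\[
D_{mn}(\varphi^*F)\simeq\varphi^*D_nF,\qquad\partial_{mn}(\varphi^*F)\simeq\Ind(S^{nA}\wedge\partial_nF).
\]
\end{cor}
\begin{proof}
The integers $\lfloor k/m\rfloor$ and $\lfloor(k-1)/m\rfloor$ agree unless $k=mn$ for some $n$, in which case they are $n$ and $n-1$. Since $\varphi^*$ preserves fibres, Theorem \ref{thm: affine} gives the statements about stages and layers. The formula for the derivative follows from \eqref{eq: induction} and Proposition \ref{prop: classification}.
\end{proof}

Taking $\varphi=r$ and $\varphi=c$ proves Theorem \ref{thm: intro r and c}.

\begin{example}\label{ex: both ways}
Put $r_0=r$ and $r_1(V)=\R\oplus r(V)$. Both are affine of slope one. For an orthogonal functor $F$, a unitary functor $E$ and $\varepsilon\in\{0,1\}$ we obtain
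\[
T_nF(\R^{2j+\varepsilon})\simeq T_n(r_\varepsilon^*F)(\C^j),\qquad T_nE(\C^j)\simeq T_{2n}(c^*E)(\R^j).
\]
So each of the two calculi computes every value of every tower in the other. In particular the tower of $F$ converges at $\R^{2j+\varepsilon}$ if and only if that of $r_\varepsilon^*F$ converges at $\C^j$. Similarly, $F$ is $n$-polynomial if and only if both $r_0^*F$ and $r_1^*F$ are, and $E$ is $n$-polynomial if and only if $c^*E$ is $2n$-polynomial.
\end{example}

\subsection{Other target categories}
For a functor with values in a compactly generated $\infty$-category $\mathcal{C}$, we define $\tau_n$ and $T_n$ by the same limit and colimit as before. Examples of such $\mathcal C$ are unbased spaces and spectra.

\begin{cor}
For every functor $F\colon\J^\LL\to\mathcal{C}$, the maps \eqref{eq: zigzag} are equivalences.
\end{cor}
\begin{proof}
The functors corepresented by compact objects of $\mathcal{C}$ preserve limits and sequential colimits, and together they detect equivalences. So we may assume that $\mathcal{C}=\Spc$. The colimit of $S\gamma_{j+1}(V,-)$ is contractible, and hence $\Map(S\gamma_{j+1}(V,-),F_+)\simeq\Map(S\gamma_{j+1}(V,-),F)_+$. Thus adding a disjoint base point commutes with each $\tau_j$ and each $T_j$. It also commutes with $\varphi^*$ and detects equivalences. Now apply Theorem \ref{thm: affine} to $F_+$.
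\end{proof}

\subsection{Model categories}
Let $\K,\LL\in\{\R,\C\}$. We use the model structures on the point-set categories $\E_0$ from \cite{BO13,Ta22}, as recalled in \cite[\S2]{Ta21}. In the $n$-polynomial model structure the weak equivalences are the $T_n$-equivalences. The fibrations are the levelwise fibrations for which the naturality square of $\eta$ is a homotopy pullback. The $n$-homogeneous model structure has the same fibrations, and its weak equivalences are the maps inverted by $D_n$.

In \cite[\S4]{Ta21} these model structures are compared only after passing to the reduced part of a functor, an operation with no left adjoint. Whether $r^*$ and $c^*$ preserve homogeneous equivalences is left open in \cite[Remark 4.9]{Ta21}. The next result settles both points.

\begin{cor}\label{cor: Quillen}
The functor $\varphi^*\colon\E_0^\LL\to\E_0^\K$ is right Quillen from the $n$-polynomial to the $mn$-polynomial model structure and, for $n\geq1$, from the $n$-homogeneous to the $mn$-homogeneous model structure. In both cases it preserves all weak equivalences.
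\end{cor}
\begin{proof}
The left adjoint is the enriched left Kan extension. Weak equivalences are preserved by Theorem \ref{thm: affine} and Corollary \ref{cor: derivatives}. The functor $\varphi^*$ preserves levelwise fibrations and homotopy pullbacks. By Theorem \ref{thm: affine} it sends the naturality square for $f$ and $T_n$ to a square equivalent to the one for $\varphi^*f$ and $T_{mn}$. So it preserves fibrations.
\end{proof}

%-----------------------------------------------------------------------
\section{Comparison along an arbitrary continuous functor}\label{section: continuous}
%-----------------------------------------------------------------------

\subsection{Functors of linear growth}
We first show that a continuous functor either grows faster than linearly or is assembled from a sequence of affine functors. This is in the spirit of the Kirillov--Olshanski description of representations of infinite classical groups, see \cite{Ne13}, but it needs only the following standard fact. Write $H_N\subseteq\Aut(\K^N)$ for $\mathrm{SO}(N)$, $\mathrm{SU}(N)$ or $\mathrm{Sp}(N)$.

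\begin{lem}\label{lem: small representations}
Let $N\geq10$. A real representation of $H_N$ of dimension less than $\binom{\lfloor N/2\rfloor}{2}$ is a sum of copies of the trivial representation and of $\K^N$.
\end{lem}
\begin{proof}
Put $\ell=\lfloor N/2\rfloor$ if $\K=\R$ and $\ell=N$ otherwise, so $\ell\geq5$. The weights of the complexified representation are vectors in $\mathbb{Z}^\ell$, taken modulo $(1,\dots,1)$ if $\K=\C$. There are fewer than $\binom{\ell}{2}$ of them, and they are closed under permuting coordinates. Hence each weight has at least $\ell-1$ equal coordinates.

If $\K=\C$, we may normalise the common value to be zero. Otherwise the Weyl group can change the signs of any two coordinates, which forces the common value to be zero. So each weight is a multiple $a\epsilon_i$ of a basis vector. If $a\epsilon_1$ is a weight with $|a|\geq2$, then its $(\epsilon_1-\epsilon_2)$-string contains a weight with exactly two non-zero coordinates, which is impossible. Thus all weights are $0$ or $\pm\epsilon_i$. The only possible highest weights are those of the trivial representation and of the irreducible summands of $\K^N\otimes_\R\C$. Since $\K^N$ is irreducible over $\R$, the result follows.
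\end{proof}

Suppose given a sequence $A_0\to A_1\to\cdots$ in $\J^\LL$ and a sequence $M_0\to M_1\to\cdots$ of isometric embeddings of bimodules. Morphisms of $\J^\K$ do not decrease dimension, so these sequences define a continuous functor
\begin{equation}\label{eq: diagonal}
V\longmapsto A_{\dim V}\oplus(V\otimes_\K M_{\dim V}).
\end{equation}

\begin{prop}\label{prop: structure}
Let $\varphi\colon\J^\K\to\J^\LL$ be continuous. Then either $|\varphi(V)|/|V|$ tends to infinity with $\dim V$, or $\varphi$ is isomorphic to a functor of the form \eqref{eq: diagonal}.
\end{prop}
\begin{proof}
Suppose that the ratio does not tend to infinity, and fix $j\geq0$. There is then an $N\geq j+2$ such that Lemma \ref{lem: small representations} applies to $\varphi(\K^N)$. Write $\varphi(\K^N)\cong\R^p\oplus(\K^N)^q$ as a real representation of $H_N$. The embedding $\varphi(\K^j)\to\varphi(\K^N)$ is equivariant for $\Aut(\K^j)\times\Aut(\K^{N-j})$, where the second factor acts trivially on the source. So its image lies in the $H_{N-j}$-fixed points, which are $\R^p\oplus(\K^j)^q$. Every $g\in\Aut(\K^j)$ is the first component of an element $(g,g')\in H_N$. Hence $\varphi(\K^j)$ is an $\Aut(\K^j)$-subrepresentation of $\R^p\oplus(\K^j)^q$, and so is itself a sum of trivial and standard representations.

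Let $A_j$ be the $\LL$-subspace of fixed points in $\varphi(\K^j)$. Let $M_j$ be the space of equivariant $\R$-linear maps $u\colon\K^j\to\varphi(\K^j)$, with $\K$ and $\LL$ acting by $(\lambda u\mu)(v)=u(v\lambda)\mu$. Thus $M_0=0$. For $j\geq1$ the equivariant $\R$-linear endomorphisms of $\K^j$ are the right multiplications by scalars. So evaluation gives an equivariant $\LL$-linear isomorphism
\[
A_j\oplus(\K^j\otimes_\K M_j)\cong\varphi(\K^j).
\]
Let $v_1,\dots,v_j$ be the standard basis of $\K^j$, and give $M_j$ the inner product pulled back along $u\mapsto u(v_1)$. The action of the diagonal matrices shows that unit scalars of $\K$ act on $M_j$ by isometries, and that the subspaces $A_j$ and $v_i\otimes M_j$ are pairwise orthogonal. The permutation matrices identify the subspaces $v_i\otimes M_j$ isometrically. Hence the isomorphism is an isometry.

The map $\varphi(\K^j)\to\varphi(\K^{j+1})$ lands in the fixed points of $\Aut(\K)$, acting on the last coordinate. These fixed points are $A_{j+1}\oplus(\K^j\otimes_\K M_{j+1})$. By Schur's lemma for $\Aut(\K^j)$, the map is induced by isometric embeddings $A_j\to A_{j+1}$ and $M_j\to M_{j+1}$, the second of which is a map of bimodules. Every morphism $\K^i\to\K^j$ is the standard inclusion followed by an automorphism. So we have identified $\varphi$ with \eqref{eq: diagonal} on a skeleton of $\J^\K$.
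\end{proof}

\subsection{The tower of an arbitrary restriction}
The next lemma allows us to replace the varying coefficients in \eqref{eq: diagonal} by their colimits. We regard $\N$ as a poset.

\begin{lem}\label{lem: diagonal}
For every functor $Y\colon\N\times\J^\K\to\Spc_*$, the natural map
\[
Y(\dim V,V)\longrightarrow\colim_sY(s,V)
\]
of functors of $V$ is a $T_k$-equivalence for all $k$.
\end{lem}
\begin{proof}
Both sides preserve colimits in $Y$, and $T_k$-equivalences are closed under colimits. So it suffices to treat the generators $Y=(\N(t,-)\times\J^\K(U,-))_+$. For these the map is an equivalence whenever $\dim V\geq t$, and Lemma \ref{lem: agreement} applies.
\end{proof}

\begin{thm}\label{thm: continuous}
Let $\varphi\colon\J^\K\to\J^\LL$ be continuous, and let $F\in\E^\LL$.
\begin{enumerate}
\item Suppose that $\varphi\to\psi$ is an isomorphism in large dimensions, where $\psi(V)=A\oplus(V\otimes_\K M)$ has slope $m$. If $m\geq1$, the Taylor tower of $\varphi^*F$ is $\{\psi^*T_{\lfloor k/m\rfloor}F\}_{k\geq0}$. If $m=0$, it is constant with value $F(A)$.
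\item If $\varphi$ is not eventually affine, the Taylor tower of $\varphi^*F$ is constant with value $F(\LL^\infty)$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (1), the map $\varphi^*F\to\psi^*F$ induces an equivalence of towers by Lemma \ref{lem: agreement}. If $m\geq1$ we apply Theorem \ref{thm: affine}, and if $m=0$ the functor $\psi^*F$ is constant.

For (2), suppose first that $|\varphi(V)|/|V|$ tends to infinity. Then Proposition \ref{prop: equivalences} applies with $n=0$ and any $k$. So $\varphi^*F\to\varphi^*T_0F$ is a $T_k$-equivalence for all $k$, and its target is constant with value $F(\LL^\infty)$.

Otherwise $\varphi$ has the form \eqref{eq: diagonal}, by Proposition \ref{prop: structure}. At least one of the sequences $(A_s)$ and $(M_s)$ has unbounded dimension, since if both were bounded their colimits would exhibit $\varphi$ as eventually affine. Consider the natural maps
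\[
\varphi^*F(V)\longrightarrow\colim_sF\bigl(A_s\oplus(V\otimes_\K M_s)\bigr)\longrightarrow F(\LL^\infty).
\]
The first is a $T_k$-equivalence for all $k$ by Lemma \ref{lem: diagonal}. The second is an equivalence for $V\neq0$ by Lemma \ref{lem: infinity}(1), so it too is a $T_k$-equivalence for all $k$.
\end{proof}

Together with Corollary \ref{cor: derivatives}, this proves Theorem \ref{thm: intro general}.

\begin{rem}
The dimensions of the values of $\varphi$ do not decide which case occurs. The endofunctors $V\mapsto V\oplus V$ and $V\mapsto\R^{\dim V}\oplus V$ of $\J^\R$ have isomorphic values. Restriction along the first doubles degrees, whereas restriction along the second makes every tower constant.
\end{rem}

%-----------------------------------------------------------------------
\section{Detecting equivalences of towers}\label{section: detection}
%-----------------------------------------------------------------------

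By Theorem \ref{thm: affine}, restriction along an affine functor of step $e$ retains the values of the Taylor tower along an arithmetic progression of step $e$. We now determine when those values detect equivalences.

\subsection{Induction of spectra}
Fix $e\geq1$, and let $\delta\colon\J^\LL\to\J^\LL$ be the affine functor $W\mapsto W^{\oplus e}$. Derivatives need not be bounded below, so ordinary homology cannot detect whether they vanish. We use complex cobordism instead. The good behaviour of unitary group actions over complex oriented ring spectra is a theme of \cite[\S7]{MNN17}. To remove the orientation we use the standard device of applying the nilpotence theorem to an endomorphism ring. The form we need is \cite[Theorem 1(i)]{DHS88}: for any ring spectrum $R$, every element of the kernel of the Hurewicz map $\pi_*R\to MU_*R$ is nilpotent. In particular $MU\wedge R\simeq0$ implies $R\simeq0$.

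\begin{lem}\label{lem: induction}
Suppose that $\LL\neq\R$ or that $e$ is odd. Let $n\geq1$, and let $\Ind$ be induction along the embedding $\iota_n\colon G_n\to G_{en}$ associated to $\delta$. If $\Theta\in\Fun(BG_n,\s)$ satisfies $\Ind\Theta\simeq0$, then $\Theta\simeq0$.
\end{lem}
\begin{proof}
Let $\mathcal{N}\subseteq\Fun(BG_n,\s)$ be the kernel of $\Ind$. We first show that $MU\wedge\Theta\simeq0$ for all $\Theta\in\mathcal{N}$. Give $MU$ the trivial action, and for $W=\LL^j$ put
\[
Z_j=(S^{nW}\wedge MU\wedge\Theta)_{hG_n}\simeq MU\wedge(S^{nW}\wedge\Theta)_{hG_n}.
\]
By \eqref{eq: induction} for $\delta$, we have $Z_0\simeq Z_e\simeq0$. For a complex representation $\xi$ of $G_n$, the Thom class gives an equivalence $MU\wedge S^\xi\simeq\Sigma^{|\xi|}MU$ in $\Fun(BG_n,\s)$. The representation $nW$ is the sum of $j$ copies of $\LL^n$. If $\LL\neq\R$, then $\LL^n$ is complex, so every $Z_j$ is a shift of $Z_0$. If $\LL=\R$, then $\R^n\oplus\R^n$ is complex, so $Z_{j+2}$ is a shift of $Z_j$. As $e$ is then odd, every $Z_j$ is a shift of $Z_0$ or of $Z_e$. In all cases $Z_j\simeq0$ for every $j$. So the homogeneous functor associated to $MU\wedge\Theta$ is trivial, and $MU\wedge\Theta\simeq0$ by Proposition \ref{prop: classification}.

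The underlying spectrum of $\Ind\Theta$ is the colimit of the pullback of $\Theta$ along $G_{en}/G_n\to BG_n$. The space $G_{en}/G_n$ is a compact manifold, so this is a finite colimit of spectra. Hence $\Ind$ preserves all limits as well as all colimits. It follows that $\mathcal{N}$ is presentable and closed under limits and colimits. By the adjoint functor theorem \cite[Corollary 5.5.2.9]{HTT}, its inclusion has a left adjoint $\Lambda$.

Put $P=\Lambda(\Sigma^\infty_+G_n)$. For $\Theta\in\mathcal{N}$, the spectrum $\map(P,\Theta)\simeq\map(\Sigma^\infty_+G_n,\Theta)$ is the underlying spectrum of $\Theta$. In particular the underlying spectrum of $P$ is the ring spectrum $\map(P,P)$. It is $MU$-acyclic by the first paragraph, so $P\simeq0$ by the nilpotence theorem. Hence every $\Theta\in\mathcal{N}$ is trivial.
\end{proof}

\subsection{An identity theorem for polynomial functors}

\begin{thm}\label{thm: identity}
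Let $a\geq0$ and $e\geq1$, with $e$ odd if $\LL=\R$. Let $f\colon F\to F'$ be a map of based or unbased $n$-polynomial functors on $\J^\LL$. If $f$ is an equivalence at $\LL^{a+ej}$ for all $j\geq0$, then $f$ is an equivalence.
\end{thm}
\begin{proof}
We first show that a based $n$-polynomial functor $Q$ is trivial if $\delta^*Q$ is trivial. Corollary \ref{cor: derivatives} gives $\Ind\partial_iQ\simeq\partial_{ei}(\delta^*Q)\simeq0$ for all $i\geq1$. By Lemma \ref{lem: induction}, every layer $D_iQ$ is trivial. By Lemma \ref{lem: infinity}(1), $T_0Q$ is trivial. If $T_{i-1}Q$ is trivial, then so is $T_iQ\simeq D_iQ$. By induction $Q\simeq T_nQ$ is trivial.

Now let $W\in\J^\LL$ and $y\in F'(W)$. Define an unbased functor $P$ by letting $P(U)$ be the fibre of $F(W\oplus U)\to F'(W\oplus U)$ over the image of $y$. We must show that $P(0)$ is contractible. The construction $\tau_n$ commutes with limits and with precomposition by $W\oplus-$, so $P$ is $n$-polynomial.

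Choose $U_0$ with $\dim(W\oplus U_0)\in a+e\N$. Then $P(U_0\oplus\LL^{ej})$ is contractible for all $j\geq0$. Since $0$ is initial in $\J^\LL$, a point of $P(U_0)$ makes $Q=P(U_0\oplus-)$ into a based $n$-polynomial functor, and $\delta^*Q$ is trivial. By the first paragraph, $P(U)$ is contractible whenever $\dim U\geq\dim U_0$. Finally, $P(U)\simeq\tau_nP(U)$ is a limit of values of $P$ in dimensions greater than $\dim U$. By downward induction $P(U)$ is contractible for all $U$.
\end{proof}

\begin{thm}\label{thm: detection}
Let $\varphi\colon\J^\K\to\J^\LL$ be affine of slope $m\geq1$ and step $e$, and let $n\geq1$.
\begin{enumerate}
\item If $\LL\neq\R$ or $e$ is odd, then a map $f$ in $\E^\LL$ is a $T_n$-equivalence if and only if $\varphi^*f$ is a $T_{mn}$-equivalence.
\item If $\LL=\R$ and $e$ is even, then there is a non-trivial $n$-homogeneous functor $F$ such that $\varphi^*F$ is trivial.
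\end{enumerate}
\end{thm}
\begin{proof}
Put $a=\dim\varphi(0)$. By Theorem \ref{thm: affine}, $\varphi^*f$ is a $T_{mn}$-equivalence if and only if $T_nf$ is an equivalence at $\LL^{a+ej}$ for all $j\geq0$. So (1) follows from Theorem \ref{thm: identity}.

For (2), let $\chi$ be the sign representation of $\O(1)\subseteq\O(n)$, and let $F$ be the $n$-homogeneous functor associated to
\[
\Theta=\O(n)_+\wedge_{h\O(1)}\bigl(S^{(a+1)\chi}\wedge H\mathbb{Q}\bigr).
\]
For $W$ of dimension $w$, the projection formula gives
\[
(S^{nW}\wedge\Theta)_{h\O(n)}\simeq\bigl(S^{(n-1)w}\wedge S^{(w+a+1)\chi}\wedge H\mathbb{Q}\bigr)_{h\O(1)}.
\]
The spectrum inside the brackets on the right has a single non-zero homotopy group, a copy of $\mathbb{Q}$ on which the generator of $\O(1)$ acts by $(-1)^{w+a+1}$. So $F(W)$ is contractible if $w\equiv a\pmod2$, and is $K(\mathbb{Q},nw+a+1)$ otherwise. Since $e$ is even, every value of $\varphi$ has dimension congruent to $a$ modulo $2$.
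\end{proof}

In particular $r^*$ alone loses information in every positive degree, so the second functor $r_1$ in Example \ref{ex: both ways} is needed. When the parity obstruction is absent, polynomial functors can be recovered from their restrictions by descent.

\begin{cor}\label{cor: descent}
Under the hypotheses of Theorem \ref{thm: detection}(1), the functor $\varphi^*\colon\Poly_n^\LL\to\Poly_{mn}^\K$ is both monadic and comonadic.
\end{cor}
\begin{proof}
Both $\infty$-categories are presentable. Their limits are computed levelwise, so $\varphi^*$ preserves limits. Their colimits are computed by applying $T_n$, respectively $T_{mn}$, to levelwise colimits, so $\varphi^*$ preserves colimits by Theorem \ref{thm: affine}. Hence it has both adjoints. It is conservative by Theorem \ref{thm: detection}(1). A conservative right adjoint which preserves colimits is monadic by \cite[Theorem 4.7.3.5]{HA}, and the dual statement gives comonadicity.
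\end{proof}

\end{document}
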